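\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\p}{\partial}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Osb}{\overline{\Omega^*}}
\newcommand{\eps}{\varepsilon}

\title[Weingarten hypersurfaces with two prescribed Gauss images]
{Weingarten hypersurfaces in hyperbolic space with two prescribed Gauss images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An oriented hypersurface of $\Hy^{n+1}$ has two Gauss maps, given by the two ideal endpoints of its normal geodesics. In this paper we solve the second boundary value problem in which the images of both maps are prescribed. For any two mutually convex domains of the sphere at infinity, any $1\le k\le n$ and any $c>\binom nk$, we find an embedded, strictly horospherically convex hypersurface with $\sigma_k(\kappa)=c$ which has these domains as its Gauss images. The range of $c$ is optimal. The result extends to a general class of curvature functions, with the curvature prescribed as a function of one Gauss map, and to the $\sigma_k$-Yamabe equation. The proof rests on obliqueness and $C^2$ estimates which need neither homogeneity of the operator nor monotonicity in the unknown function.
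\end{abstract}

\maketitle

\section{Introduction}

Let $\Hy^{n+1}$, $n\ge2$, be the hyperbolic space and let $\Sph^n$ be its sphere at infinity. Consider a compact hypersurface $\Sigma\subset\Hy^{n+1}$ with boundary, oriented by a unit normal $N$. The geodesic through $X\in\Sigma$ with velocity $N$ comes from a point $G^-(X)\in\Sph^n$ and goes to a point $G^+(X)\in\Sph^n$. This defines the two hyperbolic Gauss maps
$$G^-,\,G^+:\Sigma\to\Sph^n .$$
We write $\kappa=(\kappa_1,\dots,\kappa_n)$ for the principal curvatures, with the sign for which a geodesic sphere of radius $r$ with its outer normal has $\kappa_i=\coth r$. The hypersurface is \emph{strictly horospherically convex}, or strictly h-convex, if all $\kappa_i>1$. Both Gauss maps are then local diffeomorphisms.

The second boundary value problem for the $k$-th curvature equation in $\Hy^{n+1}$ is the following question. Let $\Omega,\Omega^*$ be two domains of $\Sph^n$ and let $c$ be a constant. Is there a strictly h-convex hypersurface with
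\begin{equation}\label{e1}
\sigma_k(\kappa)=\sum_{i_1<\dots<i_k}\kappa_{i_1}\cdots\kappa_{i_k}=c\quad\text{on }\Sigma,
\end{equation}
such that
\begin{equation}\label{bc}
G^-:\Sigma\to\Ob\quad\text{and}\quad G^+:\Sigma\to\Osb\quad\text{are diffeomorphisms?}
\end{equation}
The boundary $\p\Sigma$ is free, and the problem is invariant under all isometries of $\Hy^{n+1}$. The convexity condition that we place on the data has the same invariance.

\begin{deff}\label{def}
Two smooth domains $\Omega,\Omega^*\subset\Sph^n$ with disjoint closures are \emph{mutually convex} if the stereographic projection from any point of $\Osb$ maps $\Omega$ onto a uniformly convex domain of $\R^n$, and the same holds with $\Omega$ and $\Omega^*$ interchanged.
\end{deff}

Here uniformly convex means convex with positive definite second fundamental form. Any two round balls with disjoint closures are mutually convex. So are any two smooth bounded convex domains of $\R^n\subset\Sph^n$ at distance $d>0$ whose boundary curvatures exceed $2/d$; see \eqref{II}. Definition \ref{def} is the uniform $c$-convexity of Ma--Trudinger--Wang \cite{MTW} and Trudinger--Wang \cite{TW} for the logarithmic cost function.

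Prescribed curvature problems in hyperbolic space have been studied mostly for closed hypersurfaces, or with a given boundary, finite or ideal; see Gerhardt \cite{Ge}, Guan--Spruck \cite{GS} and their references. The description of a hypersurface by its hyperbolic Gauss map goes back to Epstein \cite{Ep}. Espinar--G\'alvez--Mira \cite{EGM} used it to relate Weingarten hypersurfaces to conformally invariant equations, and Andrews--Chen--Wei \cite{ACW} developed it for h-convex bodies. El Emam--Seppi \cite{ES} studied the pair $(G^-,G^+)$ as a Lagrangian map into the space of geodesics. Closed h-convex hypersurfaces for which $\sigma_k(\kappa_1-1,\dots,\kappa_n-1)$ is a given even function of $G^-$ were studied by Chen \cite{Ch} and Hu--Li--Xu \cite{HLX}, in analogy with the Euclidean theorem of Guan--Guan \cite{GG}.

Globally smooth solutions of the second boundary value problem were obtained for Monge--Amp\`ere equations by Delano\"e \cite{De}, Caffarelli \cite{Ca} and Urbas \cite{U97}, for Hessian equations by Urbas \cite{U01}, and for the special Lagrangian equation by Brendle--Warren \cite{BW}. For Euclidean graphs one prescribes the domain of the graph and its Gauss image. Urbas \cite{U02} solved this problem for a class of Weingarten curvatures, and Huang--Qu--Wang--Wo \cite{HQWW} solved it for all $\sigma_k$. For the augmented Hessians of optimal transportation, Trudinger--Wang \cite{TW} treated the determinant and von Nessi \cite{vN} treated the quotients $\sigma_n/\sigma_l$. More general augmented Hessian equations are discussed in the remarks of Jiang--Trudinger \cite{JT}. These theorems do not cover \eqref{e1}--\eqref{bc}, and we know of no earlier existence theorem for this problem, even for constant mean curvature.

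Our first theorem answers the question for every $k$.

\begin{theorem}\label{t1}
Let $\Omega,\Omega^*\subset\Sph^n$ be mutually convex and let $1\le k\le n$. A smooth, embedded, strictly h-convex hypersurface $\Sigma\subset\Hy^{n+1}$ satisfying \eqref{e1} and \eqref{bc} exists if and only if $c>\binom nk$.
\end{theorem}

Theorem \ref{t1} is a special case of a result for the equation
\begin{equation}\label{e2}
f(\kappa)=\psi(G^-)\quad\text{on }\Sigma,
\end{equation}
where $f$ is a smooth symmetric function on $(1,\infty)^n$ such that
\begin{align}
&\p f/\p\kappa_i>0\quad\text{for all } i,\label{f1}\\
&r\mapsto f(1+1/r_1,\dots,1+1/r_n)\ \text{ is convex on }(0,\infty)^n,\label{f2}\\
&f(t,\kappa_2,\dots,\kappa_n)\to+\infty\ \text{ as }t\to+\infty,\ \text{ for fixed }\kappa_2,\dots,\kappa_n>1.\label{f3}
\end{align}
Monomials in $1/r_1,\dots,1/r_n$ are log-convex. Hence these conditions hold for every nonconstant symmetric polynomial in $\kappa_1-1,\dots,\kappa_n-1$ with nonnegative coefficients. This class contains $\sigma_k(\kappa)$, the shifted curvatures $\sigma_k(\kappa_1-1,\dots,\kappa_n-1)$, and $\sum\kappa_i^2$.

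\begin{theorem}\label{t2}
Let $\Omega,\Omega^*\subset\Sph^n$ be mutually convex and let $f$ satisfy \eqref{f1}--\eqref{f3}. For every $\psi\in C^\infty(\Ob)$ with $\psi>\inf f$ on $\Ob$, there is a smooth, embedded, strictly h-convex hypersurface $\Sigma\subset\Hy^{n+1}$ satisfying \eqref{e2} and \eqref{bc}.
\end{theorem}

The same estimates apply in conformal geometry. To a conformal metric, written in a stereographic chart as $g=e^{2\phi}|dy|^2$, one associates the reflector map
$$R_g(y)=y+2D\phi/|D\phi|^2\in\R^n\cup\{\infty\}.$$
It does not depend on the chart, and for the round metric it is the antipodal map. Let $A_g$ be the Schouten tensor. The equation $\sigma_k(g^{-1}A_g)=1$ was introduced by Viaclovsky \cite{Vi}. On manifolds with boundary it is usually combined with a condition on the mean curvature, as in Jin--Li--Li \cite{JLL}. We prescribe the image of $R_g$ instead.

\begin{theorem}\label{t3}
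Let $n\ge3$, $1\le k\le n$, and let $\Omega,\Omega^*\subset\Sph^n$ be mutually convex. There is a smooth conformal metric $g$ on $\Osb$ such that $A_g$ is positive definite, $\sigma_k(g^{-1}A_g)=1$, and $R_g$ is a diffeomorphism of $\Osb$ onto $\Ob$.
\end{theorem}

\begin{rem}
In the Euclidean problem \cite{HQWW} the two domains determine the constant $c$, whereas here every value allowed by strict h-convexity occurs. Likewise, the only condition on $\psi$ in Theorem \ref{t2} is the obviously necessary one. We do not prove uniqueness in Theorems \ref{t1}--\ref{t3}, and we do not claim that mutual convexity is necessary.
\end{rem}

Let us describe the proof. We parametrize $\Sigma$ by $x=G^-$ in a stereographic chart. Then \eqref{e2} and \eqref{bc} become
\begin{equation}\label{main}
F\big(e^{4u}W[u]\big)=\psi(x),\qquad T_u(\Omega)=\Omega^*,
\end{equation}
after a change of sign of $\psi$, where $F$ is concave and
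\begin{equation}\label{WT}
W[u]=D^2u+2Du\otimes Du-|Du|^2I,\qquad T_u(x)=x-\frac{Du}{|Du|^2}.
\end{equation}
The eigenvalues of $e^{4u}W$ are $(\kappa_i+1)/(\kappa_i-1)$. Thus an upper bound for $D^2u$ is exactly what keeps $\Sigma$ strictly h-convex.

There are two difficulties. First, $F$ is not homogeneous, and it is defined only on a translate of the positive cone. Second, the dependence on $u$ has the wrong sign for the comparison principle. We obtain obliqueness from a single application of the maximum principle, with a barrier made from the defining functions of both domains, and we never differentiate the dual equation. For second derivatives we differentiate along isometries of the ambient space, as Huang--Qu--Wang--Wo \cite{HQWW} do with Euclidean rotations. Here the parabolic isometries play this role. They also produce the positive term familiar from the reflector problem \cite{Wa,MTW}, which absorbs the dependence on $u$. The quantity estimated in the obliqueness argument, the three steps of the boundary $C^2$ estimate, and the use of an inequality of the type \eqref{Qeps} are taken from Urbas \cite{U97,U01}; see also \cite{TW,vN}.

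The paper is organized in the following way. Section 2 derives \eqref{main} and collects what we need about the domains and the operator. Section 3 gives the $C^0$ estimate and deduces the theorems from the a priori estimates, by the continuity method and a fixed point argument. Obliqueness is proved in Section 4. Section 5 contains the differential inequality for second derivatives, and Section 6 contains the global and boundary $C^2$ estimates.

\section{Preliminaries}

Subscripts on functions denote Euclidean partial derivatives, and repeated indices are summed. The sphere is connected, so some point lies outside $\Ob\cup\Osb$. We send it to infinity, and regard $\Omega$ and $\Omega^*$ as bounded domains of $\R^n$.

\subsection{The support function}
We use the hyperboloid model in the Minkowski space $\R^{n+1,1}$, whose last coordinate is timelike. Then $G^\pm$ are the null rays spanned by $X\pm N$, and $dN=\kappa_i\,dX$ in the $i$-th principal direction. Put
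$$\ell(x)=\Big(x,\frac{1-|x|^2}{2},\frac{1+|x|^2}{2}\Big),\qquad \omega=(0,-1,1).$$
The null vectors $\ell(x)$ and $\omega$ represent the points $x$ and $\infty$ of $\Sph^n$. They satisfy
$$\langle\ell,\omega\rangle=-1,\quad \langle\ell_i,\ell_j\rangle=\delta_{ij},\quad\langle\ell_i,\ell\rangle=\langle\ell_i,\omega\rangle=0,\quad\ell_{ij}=\delta_{ij}\,\omega .$$
For a smooth function $u$ on $\Ob$ define
\begin{equation}\label{UV}
V=2e^{-2u}\ell,\qquad U=2e^{2u}\Big(|Du|^2\ell-u_i\ell_i+\frac12\omega\Big).
\end{equation}
The vector $U$ is the only one with
\begin{equation}\label{UV2}
\langle U,U\rangle=0,\qquad\langle U,V\rangle=-2,\qquad\langle U,V_i\rangle=0 .
\end{equation}
Hence it is determined by the section $V$ of the light cone, and \eqref{UV} is valid in any stereographic chart. Since $\ell(x+z)=\ell+z_i\ell_i+\frac12|z|^2\omega$, the vector $U$ represents the point $T_u(x)$ of \eqref{WT}, which is $\infty$ when $Du(x)=0$.

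The next lemma is a form of the correspondence in \cite{Ep,EGM}.

\begin{lemma}\label{rep}
Suppose that the eigenvalues $\mu_1,\dots,\mu_n$ of $e^{4u}W[u]$ are greater than $1$. Then $X=(U+V)/2$ is an immersion into $\Hy^{n+1}$ with unit normal $N=(U-V)/2$, and
$$G^-=x,\qquad G^+=T_u(x),\qquad \kappa_i=\frac{\mu_i+1}{\mu_i-1}.$$
\end{lemma}

\begin{proof}
By \eqref{UV2}, $\langle X,X\rangle=-1$, $\langle N,N\rangle=1$ and $\langle X,N\rangle=0$. Moreover all $U_i$ and $V_i$ are orthogonal to $X$ and $N$. We have $\langle V_i,V_j\rangle=4e^{-4u}\delta_{ij}$ and
$$V_{ij}=2e^{-2u}\big((4u_iu_j-2u_{ij})\ell-2u_i\ell_j-2u_j\ell_i+\delta_{ij}\omega\big).$$
Therefore $\langle U_i,V_j\rangle=-\langle U,V_{ij}\rangle=-4W_{ij}$, that is, $U_i=-e^{4u}W_{ij}V_j$. In the $i$-th eigendirection of $W$ this gives $dX=\frac12(1-\mu_i)\,dV$ and $dN=-\frac12(1+\mu_i)\,dV$.
\end{proof}

For $n\ge3$, the conformal change formula shows that the metric $g=\langle dV,dV\rangle=4e^{-4u}|dx|^2$ satisfies
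\begin{equation}\label{schouten}
g^{-1}A_g=\tfrac12e^{4u}W[u],\qquad R_g=T_u .
\end{equation}

\subsection{The dual function}
Write
$$A(p)=|p|^2I-2p\otimes p,\qquad Y(x,p)=x-p/|p|^2,$$
so that $W=D^2u-A(Du)$ and $T_u=Y(x,Du)$. The relation $y=Y(x,p)$ is equivalent to $p=D_x\log|x-y|$, and then $D^2_x\log|x-y|=A(p)$. Hence the vector fields
$$\hat\p_i=\p_{x_i}+A_{ik}(p)\,\p_{p_k}$$
annihilate $Y$. For any function $\Phi(x,p)$ we have
\begin{equation}\label{chain}
D_i\big[\Phi(x,Du)\big]=\hat\p_i\Phi+W_{ik}\Phi_{p_k}.
\end{equation}
In particular $DT_u=-|Du|^{-2}RW$, where $R$ is the reflection in the hyperplane orthogonal to $Du$.

We call $u\in C^2(\Ob)$ \emph{admissible} if $Du\ne0$ and $W>0$ on $\Ob$, and $T_u$ is a diffeomorphism of $\Ob$ onto $\Osb$. The dual function of an admissible $u$ is
$$u^*(y)=\log|x-y|-u(x),\qquad y=T_u(x).$$
It satisfies $Du^*(y)=(y-x)/|x-y|^2=-Du(x)$, so that $T_{u^*}=T_u^{-1}$. Comparing the differentials of these maps, we find
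\begin{equation}\label{dual}
W[u^*]=|Du|^4\,R\,W[u]^{-1}R,\qquad e^{4u^*}W[u^*]=R\big(e^{4u}W[u]\big)^{-1}R .
\end{equation}

\subsection{Mutually convex domains}
Let $\rho,\rho^*$ be smooth defining functions of $\Omega,\Omega^*$, negative inside and with unit gradient on the boundary. Thus $\nu=D\rho$ is the outer unit normal of $\p\Omega$. Define
$$Z=\{(x,p):x\in\Ob,\ p\neq 0,\ Y(x,p)\in\Osb\},\qquad H(x,p)=\rho^*(Y(x,p)).$$
The set $Z$ is compact, and $\hat\p_iH=0$. For fixed $x$, the slice $Z_x=\{p:(x,p)\in Z\}$ is congruent to the image of $\Osb$ under the unit inversion centered at $x$.

The unit inversion centered at $y$ pulls the Euclidean metric back to $|x-y|^{-4}|dx|^2$. The Hessian of $\rho$ in this metric is
$$\rho_{ij}-A_{ij,p_k}\rho_k=\rho_{ij}-2(p\cdot D\rho)\delta_{ij}+2p_i\rho_j+2p_j\rho_i,\qquad p=\frac{x-y}{|x-y|^2}.$$
So the second fundamental form of the inverted boundary is a positive multiple of
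\begin{equation}\label{II}
\big(D^2\rho-2(p\cdot\nu)I\big)\big|_{T\p\Omega}.
\end{equation}
From now on $\Omega$ and $\Omega^*$ are mutually convex. In particular every $Z_x$ is uniformly convex.

\begin{lemma}\label{defn}
The functions $\rho,\rho^*$ and a number $\delta>0$ can be chosen so that, on $Z$,
\begin{align}
(\rho_{ij}-A_{ij,p_k}\rho_k)\ge\delta I&\qquad\text{where }\rho\ge-\delta,\label{c1}\\
(H_{p_ip_j})\ge\delta I,\quad|D_pH|\ge\delta&\qquad\text{where }H\ge-\delta.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
By mutual convexity, the first matrix is positive definite on $(D\rho)^\perp$ where $\rho=0$. Where $H=0$ we have $D_pH\neq0$, and the second matrix is positive definite on $(D_pH)^\perp$. Replace $\rho$ by $(e^{K\rho}-1)/K$, and do the same with $\rho^*$. On the zero sets this adds $KD\rho\otimes D\rho$ and $KD_pH\otimes D_pH$ to the two matrices. For large $K$ both are positive definite there. The lemma follows by continuity and compactness.
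\end{proof}

\begin{lemma}\label{path}
There are mutually convex pairs $\Omega_t\subset\Omega$, $\Omega^*_t\subset\Omega^*$, $0\le t\le1$, depending continuously on $t$ in the $C^\infty$ topology, such that $(\Omega_1,\Omega_1^*)=(\Omega,\Omega^*)$ and $\Omega_0,\Omega_0^*$ are round balls.
\end{lemma}

\begin{proof}
The statement is M\"obius invariant. For this proof we use a chart in which $0\in\Omega$ and $\infty\in\Omega^*$. Let $\iota(x)=x/|x|^2$. Then $\Omega=E$ and $\Omega^*=\iota(E^*)$, where $E,E^*$ are bounded uniformly convex domains containing $0$.

For $0<\theta\le1$ consider the pair $(\theta E,\iota(\theta E^*))$. A dilation takes it to $(E,\iota(\theta^2E^*))$, and $\iota(\theta^2E^*)\subset\Omega^*$. So the first domain is uniformly convex when projected from any point of the closure of the second. The same argument applies with the roles exchanged, and the pair is mutually convex.

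Now let $B$ be the unit ball, and put $E_t=tE+(1-t)B$ and $E^*_t=tE^*+(1-t)B$. These are compact families of smooth uniformly convex domains. As $\theta\to0$, the domains $\iota(\theta^2E^*_t)$ and $\iota(\theta^2E_t)$ shrink to $\infty$ uniformly in $t$. By \eqref{II}, for a small fixed $\theta$ all the pairs $(\theta E_t,\iota(\theta E_t^*))$ are mutually convex, and they are contained in $(\Omega,\Omega^*)$. Joining the two deformations proves the lemma.
\end{proof}

\subsection{The operator}
Fix $m\ge0$ and let $\Gamma=(m,\infty)^n$. We consider a smooth symmetric function $F$ on $\Gamma$ and a function $\psi\in C^\infty(\Ob)$ such that
\begin{equation}\label{F1}
F_i=\p F/\p\mu_i>0,\qquad F\text{ is concave},
\end{equation}
and
\begin{equation}\label{F2}
\limsup_{\mu\to\mu^0}F(\mu)<\min\psi\ \text{ for every }\mu^0\in\p\Gamma,\qquad\max\psi<\sup_\Gamma F .
\end{equation}
We also regard $F$ as a function of symmetric matrices with eigenvalues in $\Gamma$. It is then smooth, elliptic and concave, and its derivative at a matrix commutes with that matrix; see \cite{CNS}.

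By \eqref{F2} there are numbers $m<r_0<r_1$ and $\gamma>0$ such that
\begin{equation}\label{r01}
F(r_0,\dots,r_0)<\min\psi,\qquad F(r_1,\dots,r_1)\ge\max\psi+\gamma .
\end{equation}
Concavity gives $F(r_1,\dots,r_1)-F(\mu)\le\sum F_i(\mu)(r_1-\mu_i)$. Consequently
\begin{equation}\label{trace}
\gamma+\sum_iF_i\mu_i\le r_1\sum_iF_i\qquad\text{whenever }F(\mu)\le\max\psi .
\end{equation}

\section{$C^0$ estimates and existence}

Here we reduce the three theorems to the estimates of Sections 4--6. We work with the family of problems
\begin{equation}\label{P}
F\big(e^{b}W[u]\big)=\psi(x)\ \text{ in }\Ob,\qquad b=a(x)+\tau u+s,\qquad\int_\Omega u=0 .
\end{equation}
The function $a\in C^3(\Ob)$ and the number $\tau\in[0,4]$ are given. A \emph{solution} is a pair $(u,s)\in C^4(\Ob)\times\R$ such that $u$ is admissible, the eigenvalues of $e^bW$ lie in $\Gamma$, and \eqref{P} holds. Admissibility includes the boundary condition
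\begin{equation}\label{BC}
H(x,Du)=0\quad\text{on }\p\Omega .
\end{equation}

The constants $C,c,K,\dots$ below depend only on $F$, $\psi$, the two domains and a bound for $\|a\|_{C^3}$. They do not depend on $u$, $s$ or $\tau$. The domains enter through their size and distance, the number $\delta$ and finitely many derivatives of $\rho,\rho^*$. So the constants are uniform along the family of Lemma \ref{path}.

\begin{lemma}\label{C0}
Every solution of \eqref{P} satisfies $|u|+|Du|+|Du|^{-1}+|s|\le C$.
\end{lemma}

\begin{proof}
The identity $|Du|=|x-T_u(x)|^{-1}$ bounds $|Du|$ from above and below, and the normalization then bounds $u$. By the divergence theorem, $\int_\Omega\operatorname{tr}W\le C$. Since $W>0$, there is a point where $W\le CI$. By \eqref{r01}, the largest eigenvalue of $e^bW$ is at least $r_0>0$ everywhere. Hence $s\ge-C$.

The same integration applies to $u^*$ on $\Omega^*$. In view of \eqref{dual}, it gives a point where $W[u]\ge cI$. By \eqref{r01}, the smallest eigenvalue of $e^bW$ is at most $r_1$ everywhere. Hence $s\le C$.
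\end{proof}

Let $\beta=D_pH(x,Du)$. We prove in Propositions \ref{obl} and \ref{C2} that
\begin{equation}\label{apriori}
\beta\cdot\nu\ge c_0>0\ \text{ on }\p\Omega,\qquad|D^2u|\le C\ \text{ on }\Ob .
\end{equation}
By \eqref{F2}, the eigenvalues of $e^bW$ then stay in a compact subset of $\Gamma$. Thus $W\ge cI$ and the equation is uniformly elliptic.

We now use the estimate of Lieberman--Trudinger \cite{LT}. For a concave, uniformly elliptic equation with a strictly oblique nonlinear boundary condition, it bounds the $C^{2,\alpha}(\Ob)$ norm of a solution, for some $\alpha>0$, in terms of its $C^2(\Ob)$ norm, the ellipticity and obliqueness constants, and the data. Combined with the Schauder theory for oblique problems \cite[Section 6.7]{GT}, it gives
\begin{equation}\label{high}
\|u\|_{C^{4,1/2}(\Ob)}+|s|\le C,\qquad W\ge cI .
\end{equation}

\begin{prop}\label{aux}
For $\tau=0$ and every $a\in C^3(\Ob)$, problem \eqref{P} has exactly one solution.
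\end{prop}

\begin{proof}
\emph{Uniqueness.} Let $(u,s)$ and $(\tilde u,\tilde s)$ be solutions with $s\ge\tilde s$. Then
$$F(e^{a+s}W[u])=\psi\le F(e^{a+s}W[\tilde u]).$$
Integrating the derivative of $F$ along the segment between the two matrices, we see that $\varphi=u-\tilde u$ is a supersolution of a linear elliptic equation without zeroth order term.

Suppose that $\varphi$ is not constant. By the strong maximum principle and Hopf's lemma, it attains its minimum at some $x_0\in\p\Omega$, where $D\tilde u=Du+t\nu$ with $t>0$. The vector $\beta$ is an outer normal of the convex set $Z_{x_0}$ at the point $Du(x_0)$, and $\beta\cdot\nu>0$. Hence $D\tilde u(x_0)\notin Z_{x_0}$, a contradiction. So $\varphi$ is constant, and then $u=\tilde u$ and $s=\tilde s$.

\emph{Existence.} Take the family of Lemma \ref{path}. Let $z$ be the internal center of similitude of the balls $\Omega_0$ and $\Omega_0^*$; it lies outside both closed balls. For a suitable $d>0$, the map $x\mapsto z-d^2(x-z)/|x-z|^2$ takes $\Omega_0$ onto $\Omega_0^*$. This map is $T_{u_0}$ for
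$$u_0=\tfrac12\log(|x-z|^2+d^2),\qquad W[u_0]=d^2e^{-4u_0}I .$$
By \eqref{F1} and \eqref{r01}, there is a function $a_0\in C^\infty(\Ob)$ with $F(e^{a_0}W[u_0])=\psi$.

Consider \eqref{P} with $\tau=0$ for the domains $\Omega_t,\Omega_t^*$ and the function $(1-t)a_0+ta$. Let $J$ be the set of $t$ for which it has a solution. Subtracting from $u_0$ its mean value on $\Omega_0$ shows that $0\in J$. By \eqref{high}, the maps $T_u$ and their inverses are uniformly Lipschitz, so that limits of solutions are admissible. Hence $J$ is closed.

To see that $J$ is open, pull the problems back to a fixed domain. The linearization of \eqref{P} and \eqref{BC} is the map
$$(\varphi,\sigma)\mapsto\Big(\cL\varphi+\sigma F^{ij}W_{ij},\ \ \beta\cdot D\varphi,\ \ \int\varphi\Big)$$
from $C^{4,1/2}\times\R$ to $C^{2,1/2}\times C^{3,1/2}(\p\Omega_t)\times\R$, with $F^{ij}$ and $\cL$ as in \eqref{L} below. It is Fredholm of index zero. For an element of its kernel, $\cL\varphi$ has one sign, because $F^{ij}W_{ij}>0$. The strong maximum principle and Hopf's lemma show that $\varphi$ is constant, so $\varphi=0$ and $\sigma=0$.

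The implicit function theorem now solves \eqref{P} and \eqref{BC} for nearby $t$. The new map $T_u$ is $C^1$-close to an embedding, so it is an embedding. It takes $\p\Omega_t$ into, and hence onto, the connected hypersurface $\p\Omega^*_t$. Its image is therefore $\overline{\Omega_t^*}$, and $u$ is admissible. We conclude that $J=[0,1]$.
\end{proof}

\begin{theorem}\label{pde}
Let $\Omega,\Omega^*$ be mutually convex, and let $F,\psi$ satisfy \eqref{F1} and \eqref{F2}. There is an admissible $u\in C^\infty(\Ob)$ such that the eigenvalues of $e^{4u}W[u]$ lie in $\Gamma$ and $F(e^{4u}W[u])=\psi$.
\end{theorem}

\begin{proof}
For $a\in C^3(\Ob)$ put $S(a)=4u$, where $(u,s)$ is given by Proposition \ref{aux}. By \eqref{high} and uniqueness, $S$ is a compact continuous map of $C^3(\Ob)$ into itself.

Suppose that $a=tS(a)$ for some $t\in[0,1]$. Then $(u,s)$ solves \eqref{P} with $b=4tu+s$, that is, with $\tau=4t$ and the zero function in place of $a$. So \eqref{high} bounds $\|a\|_{C^3}$ independently of $t$. By the Leray--Schauder theorem \cite[Theorem 11.3]{GT}, a compact map with this property has a fixed point. For the corresponding pair $(u,s)$, the function $u+s/4$ solves the equation. It is smooth by Schauder theory.
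\end{proof}

\medskip
\noindent\textbf{The proof of Theorem \ref{t2}.} Take $m=1$ and
$$F(\mu)=-f\Big(1+\frac2{\mu_1-1},\dots,1+\frac2{\mu_n-1}\Big).$$
Conditions \eqref{f1} and \eqref{f2} give \eqref{F1}. When $\mu$ tends to a point of $\p\Gamma$, at least one argument of $f$ tends to infinity and all arguments stay away from $1$. So $F\to-\infty$ by \eqref{f1} and \eqref{f3}. Also $\sup F=-\inf f$. Hence \eqref{F2} holds with $-\psi$ in place of $\psi$. Theorem \ref{pde} and Lemma \ref{rep} give a strictly h-convex immersion $X:\Ob\to\Hy^{n+1}$ satisfying \eqref{e2} and \eqref{bc}.

It remains to show that $X$ is injective. Fix $x_0\in\Ob$ and pass to a stereographic chart in which $G^+(x_0)=\infty$. In this chart $\Omega$ is convex, and $X$ is given by \eqref{UV} for a function $u$ with $Du(x_0)=0$. Put $v=e^{2u}$. The inequality $e^{4u}W>I$ and formula \eqref{UV} give
$$2vD^2v>(4+|Dv|^2)I,\qquad -4\langle X,\omega\rangle=\frac{4+|Dv|^2}{v}.$$
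Restrict $v$ to the unit speed segment from $x_0$ to another point $x_1\in\Ob$. Then $v'(0)=0$ and $v''>0$, so after the initial point
$$\Big(\frac{4+v'^2}{v}\Big)'=\frac{v'}{v^2}\big(2vv''-4-v'^2\big)>0 .$$
Since $|Dv|\ge|v'|$, it follows that $-\langle X(x_1),\omega\rangle>-\langle X(x_0),\omega\rangle$. Thus $X(x_1)\ne X(x_0)$. \qed

\medskip
\noindent\textbf{The proof of Theorem \ref{t1}.} If all $\kappa_i>1$, then $\sigma_k(\kappa)>\binom nk$. Conversely, $f=\sigma_k$ satisfies \eqref{f1}--\eqref{f3} and has infimum $\binom nk$ on $(1,\infty)^n$. So Theorem \ref{t2} applies with $\psi=c$. \qed

\medskip
\noindent\textbf{The proof of Theorem \ref{t3}.} Take $m=0$, $\psi=-1$ and
$$F(\mu)=-\sigma_k\Big(\frac1{2\mu_1},\dots,\frac1{2\mu_n}\Big).$$
This function is increasing and concave, has supremum $0$, and tends to $-\infty$ at every point of $\p\Gamma$. Let $u$ be given by Theorem \ref{pde}. By \eqref{schouten} and \eqref{dual}, the metric $g=4e^{-4u^*}|dy|^2$ on $\Osb$ has Schouten eigenvalues $1/(2\mu_i)>0$, and $R_g=T_u^{-1}$. \qed

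\section{Strict obliqueness}

In the rest of the paper $(u,s)$ is a solution of \eqref{P}. By Lemma \ref{C0}, $|b|+|Db|\le C$. Let $F^{ij}$ be the derivative of $F(e^bW)$ with respect to $W_{ij}$, and put
\begin{equation}\label{L}
\cL\varphi=F^{ij}\big(\varphi_{ij}-A_{ij,p_k}(Du)\varphi_k\big),\qquad\cT=\sum_iF^{ii},\qquad\cQ=F^{ij}W_{ik}W_{jk}.
\end{equation}
The matrices $(F^{ij})$ and $W$ are positive definite and commute. So the entries of their product are bounded by its trace, and \eqref{trace} yields
\begin{equation}\label{T}
1+|F^{ij}W_{jk}|\le C\cT\qquad\text{for all }i,k.
\end{equation}
We have $D_kW_{ij}=u_{kij}-A_{ij,p_l}u_{kl}$. Differentiating \eqref{P} once, we obtain
\begin{equation}\label{D1}
\cL u_k=F^{ij}D_kW_{ij}=\psi_k-b_kF^{ij}W_{ij}=O(\cT).
\end{equation}

For a smooth function $\Phi$ on $Z$, evaluated at $(x,Du)$, the chain rule gives
$$\cL\Phi=\Phi_{p_k}\cL u_k+F^{ij}\Phi_{p_kp_l}u_{ki}u_{lj}+2F^{ij}\Phi_{x_ip_k}u_{kj}+F^{ij}\big(\Phi_{x_ix_j}-A_{ij,p_k}\Phi_{x_k}\big).$$
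We substitute $D^2u=W+A$ and use \eqref{T} and \eqref{D1}. The result is
\begin{equation}\label{LPhi}
\big|\cL\Phi-\Phi_{p_kp_l}F^{ij}W_{ik}W_{jl}\big|\le C\|\Phi\|_{C^2(Z)}\,\cT .
\end{equation}
In particular $|\cL\Phi|\le C\|\Phi\|_{C^2(Z)}(\cT+\cQ)$.

We now construct a barrier. The function $h(x)=H(x,Du(x))$ is negative in $\Omega$ and vanishes on $\p\Omega$. Let
$$\cN=\{x\in\Omega:\rho(x)>-\delta,\ h(x)>-\delta\}.$$
This open set contains all points of $\Omega$ close enough to $\p\Omega$. We need no estimate for its width. By \eqref{c1}, \eqref{c2} and \eqref{LPhi}, we have $\cL\rho\ge\delta\cT$ and $\cL h\ge\delta\cQ-C\cT$ in $\cN$. So there is a constant $K_0\ge1$ for which $\Theta=h+K_0\rho$ satisfies
\begin{equation}\label{bar}
\cL\Theta\ge\delta(\cT+\cQ)\ \text{ in }\cN,\qquad\Theta=0\ \text{ on }\p\Omega,\qquad\Theta\le-\delta\ \text{ on }\p\cN\cap\Omega .
\end{equation}

Since $\hat\p_iH=0$, formula \eqref{chain} gives $Dh=W\beta$. On $\p\Omega$ this vector is nonzero, normal and outward. Thus
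\begin{equation}\label{lam}
W\beta=\lambda\nu\quad\text{on }\p\Omega,\qquad\lambda>0 .
\end{equation}
Using \eqref{chain} again, we get for every $\Phi$
\begin{equation}\label{dbeta}
\beta\cdot D\big[\Phi(x,Du)\big]=\beta_i\hat\p_i\Phi+\lambda\,\nu_k\Phi_{p_k}\quad\text{on }\p\Omega .
\end{equation}

\begin{prop}\label{obl}
There is a constant $c_0>0$ such that $\beta\cdot\nu\ge c_0$ on $\p\Omega$.
\end{prop}

\begin{proof}
Let $\chi(x,p)=H_{p_j}\rho_j$, and write $\chi$ also for its value at $(x,Du)$. On $\p\Omega$ we have $\chi=\beta\cdot\nu=W(\beta,\beta)/\lambda>0$.

Differentiating $\hat\p_iH=0$ with respect to $p_j$ gives $\hat\p_iH_{p_j}=-A_{ik,p_j}H_{p_k}$. Hence \eqref{dbeta} and Lemma \ref{defn} show that, on $\p\Omega$,
\begin{equation}\label{key}
\beta\cdot D\chi=(\rho_{ij}-A_{ij,p_k}\rho_k)\beta_i\beta_j+\lambda H_{p_ip_j}\nu_i\nu_j\ge\delta^3+\delta\lambda .
\end{equation}

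By \eqref{LPhi} and \eqref{bar}, we can fix $K$ so large that $\cL(\chi-K\Theta)<0$ in $\cN$ and $\chi-K\Theta>\max_Z|\chi|$ on $\p\cN\cap\Omega$. The minimum of $\chi-K\Theta$ over $\overline{\cN}$ is then attained at a point $x_0\in\p\Omega$, and $x_0$ also minimizes $\chi$ on $\p\Omega$. The vector $\beta$ points out of $\Omega$, so at $x_0$
$$\beta\cdot D\chi\le K\,\beta\cdot D\Theta=K(\lambda+K_0)\chi .$$
Comparison with \eqref{key} gives
$$\chi(x_0)\ge\frac{\delta^3+\delta\lambda}{K(K_0+\lambda)}\ge\frac1K\min\Big\{\frac{\delta^3}{K_0},\delta\Big\}.\qedhere$$
\end{proof}

\section{The derivatives along parabolic isometries}

For a fixed unit vector $\xi\in\R^n$, the translations $x\mapsto x+t\xi$ are the boundary values of a group of parabolic isometries of $\Hy^{n+1}$. They commute with the operator $u\mapsto W[u]$, and for this reason differentiation along them creates no uncontrolled third order terms. We use them to derive an inequality for
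$$w=W(\xi,\xi).$$

\begin{lemma}\label{second}
For every fixed unit vector $\xi$,
\begin{equation}\label{Lw}
\cL w\ge\tfrac12w^2\,\cT-C(\cT+\cQ)\quad\text{in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Differentiate \eqref{P} twice in the direction $\xi$. By the concavity of $F$,
$$F^{ij}\big(D_{\xi\xi}W_{ij}+2b_\xi D_\xi W_{ij}+(b_{\xi\xi}+b_\xi^2)W_{ij}\big)\ge\psi_{\xi\xi}.$$
We have $|b_{\xi\xi}|\le C(1+|u_{\xi\xi}|)$. So \eqref{T} and \eqref{D1} imply
$$F^{ij}D_{\xi\xi}W_{ij}\ge-C(1+|u_{\xi\xi}|)\,\cT .$$
Because $A$ is a homogeneous quadratic function of $p$,
$$D_{\xi\xi}W_{ij}=u_{\xi\xi ij}-A_{ij,p_k}(Du)\,u_{\xi\xi k}-2A_{ij}(Du_\xi).$$
Consequently
$$\cL u_{\xi\xi}\ge2|Du_\xi|^2\,\cT-4F^{ij}u_{\xi i}u_{\xi j}-C(1+|u_{\xi\xi}|)\,\cT .$$
Here $F^{ij}u_{\xi i}u_{\xi j}\le2\cQ+C\cT$ and $|u_{\xi\xi}|\le|Du_\xi|$. Hence
$$\cL u_{\xi\xi}\ge u_{\xi\xi}^2\,\cT-C(\cT+\cQ).$$
Finally $w=u_{\xi\xi}-A_{ij}(Du)\xi_i\xi_j$, so $u_{\xi\xi}^2\ge\frac12w^2-C$. Applying \eqref{LPhi} to $\Phi=A_{ij}(p)\xi_i\xi_j$ completes the proof.
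\end{proof}

We also have to compare $\cQ$ with $\cT$. Put
$$M=\max\{W(x)(\xi,\xi):x\in\Ob,\ |\xi|=1\}.$$
The bound $\cQ\le CM\cT$ follows at once from \eqref{T}. At the boundary we need a small factor in front of $M$, and concavity alone provides it.

\begin{lemma}\label{small}
For every $\eps>0$ there is a constant $C_\eps$ such that
\begin{equation}\label{Qeps}
\cQ\le(\eps M+C_\eps)\,\cT .
\end{equation}
\end{lemma}

\begin{proof}
Since $|b|\le C$, it suffices to find, for each $\eps$, a constant $C_\eps$ such that
$$\sum_iF_i\mu_i^2\le\big(\eps\max_i\mu_i+C_\eps\big)\sum_iF_i\qquad\text{whenever }F(\mu)\le\max\psi .$$
Suppose that, for some $\eps$ and every integer $j\ge1$, this fails with $C_\eps=j$ at a point $\mu^j$. After passing to a subsequence, $\mu^j_i\to\infty$ for the indices $i$ in a set $I$, and $\mu^j_i\to\bar\mu_i\in[m,\infty)$ for $i\notin I$. For large $j$ the indices outside $I$ contribute at most $j\sum F_i$ to the left hand side. Therefore
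$$\sum_{i\in I}F_i(\mu^j)\,\mu_i^j\ge\eps\sum_iF_i(\mu^j).$$

Define $\hat\mu_i^j=\mu_i^j/2$ for $i\in I$, and $\hat\mu_i^j=\mu_i^j+\eps/4$ for $i\notin I$. For large $j$ we have $\hat\mu^j\in\Gamma$, and concavity and \eqref{trace} give
\begin{equation}\label{drop}
F(\hat\mu^j)-F(\mu^j)\le\Big(\frac\eps4-\frac\eps2\Big)\sum_iF_i(\mu^j)\le-\frac{\eps\gamma}{4r_1}.
\end{equation}
Let $F_\infty\in(-\infty,+\infty]$ be the limit of $F$ when the entries with $i\notin I$ are fixed at $\bar\mu_i+\eps/8$ and the other entries tend to infinity. By monotonicity, $\liminf F(\hat\mu^j)\ge F_\infty$, while $F(\mu^j)\le\min\{F_\infty,\max\psi\}$ for large $j$. This contradicts \eqref{drop}.
\end{proof}

\section{$C^2$ estimates}

This section proves the remaining estimate in \eqref{apriori}.

\begin{prop}\label{C2}
Every solution of \eqref{P} satisfies $|D^2u|\le C$ on $\Ob$.
\end{prop}

Since $W>0$ and $A(Du)$ is bounded, it is enough to bound $M$.

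\subsection{The global estimate}
Suppose that $M$ is attained at an interior point, in a direction $\xi$. Then $w=W(\xi,\xi)$ has a maximum there, so $\cL w\le0$. Lemma \ref{second} and the bound $\cQ\le CM\cT$ give $M^2\le C(1+M)$. Hence in all cases
\begin{equation}\label{glob}
M\le C+\max\{W(x)(\xi,\xi):x\in\p\Omega,\ |\xi|=1\}.
\end{equation}

\subsection{The boundary estimate}
Define
\begin{align*}
M_\beta&=\max_{\p\Omega}W(\beta,\beta),\\
M_{\tan}&=\max\{W(x)(\xi,\xi):x\in\p\Omega,\ \xi\in T_x\p\Omega,\ |\xi|=1\}.
\end{align*}
By \eqref{lam} and Proposition \ref{obl},
\begin{equation}\label{lamb}
c_0\lambda\le W(\beta,\beta)\le C\lambda\quad\text{on }\p\Omega .
\end{equation}

\medskip
\noindent\textbf{Step 1}: Mixed directions.

By \eqref{lam}, $W(\beta,\zeta)=0$ for every vector $\zeta$ tangent to $\p\Omega$. For a unit vector $\xi$, put $r=(\xi\cdot\nu)/(\beta\cdot\nu)$. Then $\xi-r\beta$ is tangent, and
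\begin{equation}\label{split}
W(\xi,\xi)=W(\xi-r\beta,\xi-r\beta)+r^2W(\beta,\beta)\le|\xi-r\beta|^2M_{\tan}+r^2M_\beta .
\end{equation}
Since $|r|\le1/c_0$, it follows from \eqref{glob} that
\begin{equation}\label{red}
M\le C(1+M_\beta+M_{\tan}).
\end{equation}

\medskip
\noindent\textbf{Step 2}: The oblique direction.

By \eqref{LPhi} and Lemma \ref{small}, $\cL h\le C(1+\eps M+C_\eps)\cT$ in $\Omega$, where $C$ does not depend on $\eps$. In the collar $\{-\delta<\rho<0\}$ we have $\cL\rho\ge\delta\cT$. Take $K_\eps=C_1(1+\eps M+C_\eps)$ with a large constant $C_1$ independent of $\eps$. Then $\cL(h-K_\eps\rho)\le0$ in the collar, and $h-K_\eps\rho\ge0$ on its boundary, because $h$ is bounded.

By the maximum principle $h\ge K_\eps\rho$ in the collar, with equality on $\p\Omega$. Comparing outer normal derivatives gives $\lambda\le K_\eps$. Using \eqref{lamb} and renaming $\eps$, we obtain
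\begin{equation}\label{nn}
M_\beta\le\eps M+C_\eps\qquad\text{for every }\eps>0 .
\end{equation}

\medskip
\noindent\textbf{Step 3}: Tangential directions.

We claim that
\begin{equation}\label{tt}
M_{\tan}\le C(1+M_\beta).
\end{equation}
We may assume that $M_{\tan}\ge1+M_\beta$. Then $M\le CM_{\tan}$ by \eqref{red}. Let $M_{\tan}$ be attained at $x_0\in\p\Omega$ in the tangent direction $\xi$. We keep this constant vector fixed and put $w=W(\xi,\xi)$.

Choose a smooth positive function $\eta$ on $\R$ with $\eta(t)=t$ for $t\ge c_0$. With $\chi=H_{p_j}\rho_j$ as before, define on $Z$
$$r(x,p)=\frac{\xi\cdot D\rho(x)}{\eta(\chi(x,p))},\qquad q(x,p)=|\xi-rD_pH|^2+r^2 .$$
Then $\|q\|_{C^2(Z)}\le C$. By \eqref{split}, $w\le M_{\tan}\,q(x,Du)$ on $\p\Omega$, with equality at $x_0$. Consider
$$\Psi=\frac{w}{M_{\tan}}-q(x,Du)+K\Theta\quad\text{on }\overline{\cN}.$$
Since $M_{\tan}\ge1$, Lemma \ref{second}, \eqref{LPhi} and \eqref{bar} give
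$$\cL\Psi\ge(K\delta-C)(\cT+\cQ)\quad\text{in }\cN .$$
Since $w\le CM_{\tan}$, we also have $\Psi\le C-K\delta$ on $\p\cN\cap\Omega$. Fix $K$ with $K\delta>C$. By the maximum principle $\Psi\le0=\Psi(x_0)$, and hence $\beta\cdot D\Psi(x_0)\ge0$. By \eqref{dbeta}, the derivatives of $q(x,Du)$ and $\Theta$ in the direction $\beta$ are bounded by $C(1+\lambda)$. Thus
\begin{equation}\label{lower}
\beta\cdot Dw(x_0)\ge-C(1+\lambda)M_{\tan}\ge-C(1+M_\beta)M_{\tan}.
\end{equation}

The boundary condition gives an estimate in the other direction. On $\p\Omega$ we have $h=0$ and $Dh=\lambda D\rho$, so $h_{\xi\xi}=\lambda\rho_{\xi\xi}$ at $x_0$. Differentiating $h_\xi=\xi_iW_{ik}H_{p_k}$ with the help of \eqref{chain}, we find
$$h_{\xi\xi}=\xi_i\beta_kD_\xi W_{ik}+H_{p_kp_l}(W\xi)_k(W\xi)_l+O(M).$$
The third derivatives of $u$ are symmetric, so $\xi_i\beta_kD_\xi W_{ik}=\beta\cdot Dw+O(1+M)$. At $x_0$ we have $|W\xi|\ge M_{\tan}$ and $1+\lambda+M\le CM_{\tan}$. Therefore \eqref{c2} gives
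\begin{equation}\label{upper}
\beta\cdot Dw(x_0)\le-\delta M_{\tan}^2+CM_{\tan}.
\end{equation}
Inequalities \eqref{lower} and \eqref{upper} prove \eqref{tt}.

\medskip
Finally, \eqref{red}, \eqref{tt} and \eqref{nn} yield
$$M\le C(1+M_\beta)\le C(1+\eps M+C_\eps),$$
with $C$ independent of $\eps$. Taking $\eps=1/(2C)$ bounds $M$. This proves Proposition \ref{C2}, and with it Theorems \ref{t1}, \ref{t2} and \ref{t3}. \qed

\begin{thebibliography}{99}

\bibitem{ACW} B. Andrews, X. Chen and Y. Wei, \emph{Volume preserving flow and Alexandrov--Fenchel type inequalities in hyperbolic space}, J. Eur. Math. Soc. 23 (2021), 2467--2509.

\bibitem{BW} S. Brendle and M. Warren, \emph{A boundary value problem for minimal Lagrangian graphs}, J. Differential Geom. 84 (2010), 267--287.

\bibitem{Ca} L. Caffarelli, \emph{Boundary regularity of maps with convex potentials, II}, Ann. of Math. 144 (1996), 453--496.

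\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.

\bibitem{Ch} L. Chen, \emph{Convex hypersurfaces of prescribed curvatures in hyperbolic space}, arXiv:2302.01604.

\bibitem{De} P. Delano\"e, \emph{Classical solvability in dimension two of the second boundary-value problem associated with the Monge--Amp\`ere operator}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 443--457.

\bibitem{ES} C. El Emam and A. Seppi, \emph{On the Gauss map of equivariant immersions in hyperbolic space}, arXiv:2008.07390.

\bibitem{Ep} C. L. Epstein, \emph{The hyperbolic Gauss map and quasiconformal reflections}, J. Reine Angew. Math. 372 (1986), 96--135.

\bibitem{EGM} J. M. Espinar, J. A. G\'alvez and P. Mira, \emph{Hypersurfaces in $\Hy^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems}, J. Eur. Math. Soc. 11 (2009), 903--939.

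\bibitem{Ge} C. Gerhardt, \emph{Minkowski type problems for convex hypersurfaces in hyperbolic space}, arXiv:math/0602597.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GG} B. Guan and P. Guan, \emph{Convex hypersurfaces of prescribed curvatures}, Ann. of Math. 156 (2002), 655--673.

\bibitem{GS} B. Guan and J. Spruck, \emph{Hypersurfaces of constant curvature in hyperbolic space II}, J. Eur. Math. Soc. 12 (2010), 797--817.

\bibitem{HLX} Y. Hu, H. Li and B. Xu, \emph{The horospherical $p$-Christoffel--Minkowski and prescribed $p$-shifted Weingarten curvature problems in hyperbolic space}, arXiv:2411.17345.

\bibitem{HQWW} R. Huang, C. Qu, Z. Wang and W. Wo, \emph{Hessian curvature hypersurfaces with prescribed Gauss image}, arXiv:2412.09159.

\bibitem{JT} F. Jiang and N. S. Trudinger, \emph{On the second boundary value problem for Monge--Amp\`ere type equations and geometric optics}, Arch. Ration. Mech. Anal. 229 (2018), 547--567.

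\bibitem{JLL} Q. Jin, A. Li and Y. Y. Li, \emph{Estimates and existence results for a fully nonlinear Yamabe problem on manifolds with boundary}, Calc. Var. Partial Differential Equations 28 (2007), 509--543.

\bibitem{LT} G. M. Lieberman and N. S. Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. 295 (1986), 509--546.

\bibitem{MTW} X.-N. Ma, N. S. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005), 151--183.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{On the second boundary value problem for Monge--Amp\`ere type equations and optimal transportation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 8 (2009), 143--174.

\bibitem{U97} J. Urbas, \emph{On the second boundary value problem for equations of Monge--Amp\`ere type}, J. Reine Angew. Math. 487 (1997), 115--124.

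\bibitem{U01} J. Urbas, \emph{The second boundary value problem for a class of Hessian equations}, Comm. Partial Differential Equations 26 (2001), 859--882.

\bibitem{U02} J. Urbas, \emph{Weingarten hypersurfaces with prescribed gradient image}, Math. Z. 240 (2002), 53--82.

\bibitem{Vi} J. A. Viaclovsky, \emph{Conformal geometry, contact geometry, and the calculus of variations}, Duke Math. J. 101 (2000), 283--316.

\bibitem{vN} G. T. von Nessi, \emph{On the second boundary value problem for a class of modified-Hessian equations}, Comm. Partial Differential Equations 35 (2010), 745--785.

\bibitem{Wa} X.-J. Wang, \emph{On the design of a reflector antenna}, Inverse Problems 12 (1996), 351--375.

\end{thebibliography}

\end{document}
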